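# Spectral R-matrices by evaluation at the unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Latyntsev's *Factorisation quantum groups* says that the modules over a factorisation bialgebra admit a braiding if and only if the bialgebra has a spectral R-matrix. We prove this correspondence, as a bijection, from one short lemma that handles both directions at once. Two conditions absent from the original statement are needed. They hold automatically for quasicoherent sheaves and D-modules on Ran spaces. Without them both implications are false, already over a point.

## 1. Introduction

The statement in question is [L, Theorem 2.4.2].

> **(L)** Let $A$ be a factorisation bialgebra in a strong classical braided factorisation category $\mathcal E$ over a strong braided factorisation space $Y$. Then $A\text{-FactMod}$ has a strong braiding if and only if $A$ has a spectral R-matrix.

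### Previous results

For bialgebras over a field, this is the classical property of Drinfeld's R-matrices [D], [K, Proposition XIII.1.4]. The proof computes with pure tensors.

In a braided category, Majid's R-matrices braid only a subcategory of the modules in general [M]. The role of transparency here is noted in [BV2, §2]. Pareigis [P] showed that reconstruction depends on whether natural transformations must respect the action of the base category.

Bruguières and Virelizier [BV1, Theorem 8.5] classify all braidings on the modules over a bimonad, and Zorman [Z] treats the duoidal case. Their R-matrices are natural transformations rather than elements. These results require a monad, which a factorisation algebra over a general correspondence need not provide.

In the factorisation setting, [L] builds the product of modules through a series of pullback diagrams (Lemmas 2.2.5 and 2.2.6, Proposition 2.3.6). The proof of (L) then gives the formulas in both directions but does not carry out the verifications. Spectral R-matrices are applied to cohomological Hall algebras in [JKL]. I know of no later proof of the general statement.

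### What is new

**Read literally, (L) is false, so what I prove is a corrected statement.** Let $\sigma$ be the braiding of $\mathcal E$. Call $A$ *transparent* if $\sigma$ respects the actions of $A$. Call a braiding *linear* if it respects parameters from $\mathcal E$. Section 3 gives the precise definitions.

**Theorem 1.** *Let $Y,\mathcal E,A$ be as in (L), or more generally as in Section 2. Suppose $A$ is transparent, which is automatic if $\mathcal E$ is symmetric. Then*
$$R\longmapsto\beta,\qquad \beta(x)=R\cdot\sigma(x),$$
*is a bijection from spectral R-matrices for $A$ to linear strong braidings of $A\text{-FactMod}$. The same holds if invertibility is dropped on both sides.*

Section 4 accounts for the two conditions.

* Both are automatic for $\mathcal E=\mathrm{QCoh}_Y$ with the algebra structure taken pointwise. There the conclusion of (L) holds verbatim, as a bijection (Corollary 3).
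* Every braiding of the form $R\cdot\sigma$ is linear (Lemma 2). Over a point, the existence of such a braiding forces transparency (Proposition 4).
* Without linearity, the "only if" of (L) fails. Without transparency, the "if" fails (Examples 5 and 6).

Evaluating a natural transformation at the unit is the classical idea, and linearity is a version of the condition used in [P]. The simplification is to express them in a multicategory. The correspondences then disappear from the calculation. The proof needs no pure tensors, free-module functor, pushforwards, duals, coends or counit. It uses the definitions of [L] but none of its results.

## 2. The setting

This section unpacks the definitions. Coherent associativity isomorphisms are suppressed.

**Factorisation algebras are monoids.** A factorisation space $T$ has $n$-fold multiplication correspondences $T^n\leftarrow T_n\xrightarrow{p}T$ for $n\ge0$, with composition isomorphisms
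$$T_n\times_{T^n}\textstyle\prod_i T_{m_i}\cong T_{m_1+\dots+m_n}.$$
The *diagonal* structure has $T_n=T$. A map $T\to T'$ is *multiplicative* if it comes with maps $T_n\to T'_n$ over it that respect composition. Factorisation categories, algebras and modules pull back along such maps.

The global sections of a classical factorisation category on $T$ form a multicategory. A multimap $(X_1,\dots,X_n)\to X$ is a morphism
$$X_1\otimes\dots\otimes X_n\to p^*X\quad\text{over }T_n.$$
By definition, factorisation algebras and their modules are the monoids and modules in this multicategory. The sections of $X$ in the sense of [L, §1.1] are the nullary multimaps to $X$. We call them *elements*.

**The second product is a multifunctor.** The braided pair $(Y,\mathcal E)$ has two factorisation structures. The first, $\otimes$, has correspondences $Y_n$ and carries the product of $A$. The second, $*$, has a correspondence $Y\times Y\leftarrow C\to Y$ and carries the coproduct. In [L], $*$ and $C$ are written $\otimes'$ and $C'$.

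The compatibility between the two structures, iterated, consists of maps
$$\gamma_n:\ D_n:=(Y_n\times Y_n)\times_{Y\times Y}C\longrightarrow C^n\times_{Y^n}Y_n$$
and natural interchange maps over $D_n$,
$$\zeta_n:\ (X_1*Z_1)\otimes\dots\otimes(X_n*Z_n)\longrightarrow(X_1\otimes\dots\otimes X_n)*(Z_1\otimes\dots\otimes Z_n).$$
These respect composition for $\otimes$ and associativity for $*$. In the strong case they are invertible. We do not need this, so the diagonal and chiral structures of [L, §3] are also covered.

The $D_n$ make $C$ a factorisation space: the output is the projection to $C$, the inputs are read off from $\gamma_n$, and composition is that of $Y_n\times Y_n$. The three maps $C\to Y$ are multiplicative. The same construction with $Y^3$ applies to the space of triple products and its maps to $C$.

Let $T$ be a test factorisation space. When $\otimes$ is diagonal, we take the test spaces to be affine schemes with the diagonal structure, as usual for sheaves of categories. A multiplicative map $y:T\to Y$ gives the multicategory $\mathcal E_y$ of sections of $y^*\mathcal E$. A multiplicative map $c:T\to C$ has inputs $y_1,y_2$ and output $y$, and gives
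$$*\,:\ \mathcal E_{y_1}\times\mathcal E_{y_2}\longrightarrow\mathcal E_y.$$
On a pair of $n$-ary multimaps, apply $*$ and precompose with $\zeta_n$. This is a multifunctor because $\zeta$ is natural and respects composition.

**Bialgebras and modules.** The factorisation bialgebra gives monoids $A_y\in\mathcal E_y$ and coassociative monoid maps $\Delta:A_y\to A_{y_1}*A_{y_2}$. Multifunctors preserve monoids and modules. So for modules $M,N$, the object $M*N$ is an $A_{y_1}*A_{y_2}$-module, and hence an $A_y$-module through $\Delta$. This is the product on $A\text{-FactMod}$.

**Braidings.** The braiding of $Y$ is an automorphism $c\mapsto\bar c$ of $C$ that exchanges the inputs and fixes the output. We take it, with these identifications, to be multiplicative. This is tacit in (L), where modules must be transported along it for a braiding of $A\text{-FactMod}$ to be defined. It is automatic if $Y$ is commutative or $\otimes$ is diagonal.

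The braiding of $\mathcal E$ is a family of natural isomorphisms $\sigma:X*_cZ\to Z*_{\bar c}X$ satisfying the hexagons
$$\sigma_{X*Z,W}=\sigma_{12}\sigma_{23},\qquad\sigma_{X,Z*W}=\sigma_{23}\sigma_{12},$$
where $\sigma_{12}=\sigma*\mathrm{id}$ and $\sigma_{23}=\mathrm{id}*\sigma$. A *strong braiding* of $A\text{-FactMod}$ is a family of natural module isomorphisms $\beta:M*_cN\to N*_{\bar c}M$ satisfying the same hexagons.

All families are required to commute with pullback in $T$. In particular, a family of elements $R_c$ of $A*_cA$ is the same as one element of $A*A$ over $C$. We now omit the labels $y$ and $c$, which are the spectral parameters.

**Notation.** We write multimaps as terms in which each variable occurs once and in order [Lam]. For example, the module axiom $(ab)x=a(bx)$ is an equality of ternary multimaps. Elements may be substituted for variables. A variable of type $M*N$ is never split into tensor factors.

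**R-matrices.** Put $R_{12}=R*1$ and $R_{23}=1*R$. A *spectral R-matrix* is an invertible element $R$ of $A*A$ satisfying
$$R\,\sigma(\Delta(a))=\Delta(a)\,R,\tag{R0}$$
$$(\mathrm{id}*\Delta)(R)=R_{12}\,\sigma_{12}(R_{23}),\tag{R1}$$
$$(\Delta*\mathrm{id})(R)=R_{23}\,\sigma_{23}(R_{12}).\tag{R2}$$
The last factor in each of (R1) and (R2) is the one usually written $R_{13}$.

This is [L, Definition 2.4.1] with a misprint corrected. There the right side of (R2) is printed as $R_{12}R_{23}$, which for ordinary bialgebras would force $R=1$. The counterexamples in Section 4 apply to either version.

## 3. Proof of Theorem 1

We call $A$ **transparent** if, for all modules $M,N$,
$$\sigma(b\cdot x)=\sigma(b)\cdot\sigma(x)\qquad(b\in A*A,\ x\in M*N).\tag{T}$$
If $\sigma$ is compatible with $\zeta$, as it is for symmetric $\mathcal E$, then $\sigma$ is natural for all multimaps. In that case every $A$ is transparent.

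A *module map with parameter* is a multimap $f:(M,X)\to M'$ with $f(am,x)=af(m,x)$, where $M,M'$ are modules and $X$ is any object.

Let $\theta$ be a family of endomorphisms of the underlying objects $M*N$, natural in the modules $M,N$. We call $\theta$ **linear** if
$$\theta\big((f*g)(u,v)\big)=(f*g)(\theta u,v)$$
for all module maps with parameter $f,g$. A braiding $\beta$ is **linear** if $\beta\sigma^{-1}$ is. Over a point, linearity is the usual condition that $\zeta$ identifies $\theta_{M\otimes X,N\otimes Z}$ with $\theta_{M,N}\otimes\mathrm{id}_{X\otimes Z}$.

**Lemma 2.** *The linear families are exactly those of the form $\theta(x)=Rx$ with $R$ an element of $A*A$. Necessarily $R=\theta_{A,A}(1)$.*

*Proof.* The actions $(A,M)\to M$ and $(A,N)\to N$ are module maps with parameter. Their $*$-product is the action of $A*A$ on $M*N$. So a linear $\theta$ satisfies
$$\theta(x)=\theta(1\cdot x)=\theta(1)\cdot x.$$
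Conversely, applying $*$ to the defining identities of $f$ and $g$ gives $(f*g)(bu,v)=b\,(f*g)(u,v)$. Substituting $b=R$ gives linearity. The same argument without parameters gives naturality. Finally, $\theta(1)=R1=R$. Both constructions commute with pullback. ∎

*Proof of Theorem 1.* By Lemma 2, the natural families $\beta:M*N\to N*M$ with $\beta\sigma^{-1}$ linear correspond bijectively to elements $R$, through $\beta(x)=R\cdot\sigma(x)$. We match the axioms one by one, using the following observation.

> (†) Two multimaps into $A*A$, or into $A*A*A$, are equal if and only if they act equally on all products of modules.

To see this, take every module to be $A$ and act on $1$.

*Invertibility.* If $R$ is invertible, so is $\beta$. If $\beta$ is invertible, the inverse of $\beta\sigma^{-1}$ is again linear, so it is multiplication by an element $S$. By (†), $RS=SR=1$.

*Compatibility with the action of $A$.* By (T),
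$$\begin{aligned}
\beta(\Delta(a)x)&=R\,\sigma(\Delta(a))\cdot\sigma(x),\\
\Delta(a)\beta(x)&=\Delta(a)\,R\cdot\sigma(x).
\end{aligned}$$

*First hexagon.* Since $A$ acts on $M*N$ through $\Delta$, the element $R$ acts on $P*(M*N)$ as $(\mathrm{id}*\Delta)(R)$. Since $*$ is a multifunctor, (T) also holds for $\sigma_{12}$ and $\sigma_{23}$. Hence
$$\begin{aligned}
\beta_{M*N,P}(x)&=(\mathrm{id}*\Delta)(R)\cdot\sigma_{12}\sigma_{23}(x),\\
(\beta*\mathrm{id})(\mathrm{id}*\beta)(x)&=R_{12}\cdot\sigma_{12}\big(R_{23}\cdot\sigma_{23}(x)\big)=R_{12}\,\sigma_{12}(R_{23})\cdot\sigma_{12}\sigma_{23}(x).
\end{aligned}$$

*Second hexagon.* For the same reasons,
$$\begin{aligned}
\beta_{M,N*P}(x)&=(\Delta*\mathrm{id})(R)\cdot\sigma_{23}\sigma_{12}(x),\\
(\mathrm{id}*\beta)(\beta*\mathrm{id})(x)&=R_{23}\cdot\sigma_{23}\big(R_{12}\cdot\sigma_{12}(x)\big)=R_{23}\,\sigma_{23}(R_{12})\cdot\sigma_{23}\sigma_{12}(x).
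\end{aligned}$$

In each of these three pairs, the same isomorphism is applied to $x$ in both lines. By (†), the two lines agree for all modules exactly when their coefficients agree. The three resulting equations are (R0), (R1) and (R2). These three steps did not use invertibility of $R$ or $\beta$, which gives the last assertion too. ∎

## 4. The two conditions

### When they are automatic

**Corollary 3.** *Let $Y$ be any classical braided factorisation space. Let $\mathcal E=\mathrm{QCoh}_Y$, with $\otimes$ the pointwise tensor product and $*$ its canonical factorisation product. For every factorisation bialgebra $A$, the strong braidings of $A\text{-FactMod}$ are in bijection with the spectral R-matrices for $A$.*

*Proof.* Over an affine test scheme $T$, the category $\mathcal E_y$ consists of $\mathcal O(T)$-modules. Both products are $\otimes_{\mathcal O(T)}$ and $\sigma$ is the flip, so (T) holds.

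Let $\theta$ be any natural family, and let $m\in M$ and $n\in N$. Naturality for the module maps $a\mapsto am$ and $a\mapsto an$ gives
$$\theta(m\otimes n)=\theta(1\otimes1)\cdot(m\otimes n).$$
By Lemma 2 every braiding is linear, and Theorem 1 applies. ∎

Taking $Y=\mathrm{Ran}(X_{dR})$ with its chiral structure gives the case of D-modules on the Ran space.

### Why they are needed

From now on $Y$ is a point. Then $\mathcal E$ is a braided monoidal category, $*=\otimes$, and $\zeta_2=\mathrm{id}\otimes\sigma\otimes\mathrm{id}$. Factorisation bialgebras and their modules are ordinary bialgebras and modules in $\mathcal E$.

**Proposition 4.** *For any bialgebra $A$ in $\mathcal E$, the category $A\text{-Mod}$ has a linear strong braiding if and only if $A$ is transparent and has an R-matrix.*

*Proof.* By Theorem 1, it suffices to show that a linear strong braiding $\beta$ forces (T). By Lemma 2, which does not use (T), we have $\beta=R\cdot\sigma$.

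A braiding is the identity when either argument is the unit object [K, Proposition XIII.1.2]. Hence $(\epsilon\otimes\mathrm{id})R=(\mathrm{id}\otimes\epsilon)R=1$, where $\epsilon$ is the counit.

Give an object $X$ the trivial action through $\epsilon$. Then $R$ acts as the identity on $A\otimes X$ and on $X\otimes A$, so $\beta_{A,X}=\sigma_{A,X}$ and $\beta_{X,A}=\sigma_{X,A}$. Thus $\sigma_{X,A}\sigma_{A,X}$ is a module endomorphism of the free module $A\otimes X$. It fixes $1\otimes X$ by naturality of $\sigma$, so it is the identity.

Let $s_i$ denote $\sigma$ applied to factors $i,i+1$ of a fourfold product. On $A\otimes A\otimes M\otimes N$, the two sides of (T) are
$$(\mathrm{act}_N\otimes\mathrm{act}_M)\,s_2s_1s_3\,s_2^2\qquad\text{and}\qquad(\mathrm{act}_N\otimes\mathrm{act}_M)\,s_2s_1s_3.$$
Here $s_2^2=\mathrm{id}\otimes\sigma_{M,A}\sigma_{A,M}\otimes\mathrm{id}$ is the identity, so they agree. ∎

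Finally, we show that even the bare existence statements in (L) fail. Work over $\mathbb C$ and let $G=S_3$. Both base categories below are Grothendieck abelian with exact, cocontinuous tensor products, so they satisfy the hypotheses of (L).

For a finite group $H$, let $\mathcal O(H)$ be the bialgebra of functions on $H$, with pointwise product and $\Delta(\delta_g)=\sum_{hk=g}\delta_h\otimes\delta_k$.

**Example 5 (a braiding but no R-matrix).** Let $\mathcal E=\mathrm{Rep}\,G$ with its usual symmetry. Let $A=\mathcal O(G)$, with $G$ acting by conjugation. This bialgebra is transparent.

An $A$-module in $\mathcal E$ is a representation $M=\bigoplus_{h\in G}M_h$ with $gM_h=M_{ghg^{-1}}$, and degrees multiply in tensor products. These modules form the category $\mathcal Z$ of modules over the Drinfeld double of $G$. It has the standard braiding
$$\tau(m\otimes n)=hn\otimes m\qquad(m\in M_h).$$
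However, $A\otimes A$ is commutative. An invertible $R$ satisfying (R0) would therefore give $\sigma\Delta=\Delta$, which is false because $G$ is not abelian. So the "only if" of (L) fails.

**Example 6 (an R-matrix but no braiding).** Let $\mathcal E=(\mathcal Z,\tau)$. Let $G$ permute the basis $e_1,e_2,e_3$ of $K=(\mathbb Z/3)^3$. Let $A=\mathcal O(K)$, placed in the identity degree of $G$.

The map $\tau_{A,X}$ is the ordinary flip for every $X$. So $A$ is a cocommutative bialgebra in $\mathcal E$, and $R=1\otimes1$ is an R-matrix.

An $A$-module is a representation of $G$ graded by $G\times K$, with $gM_{h,v}=M_{ghg^{-1},gv}$. In tensor products, $G$-degrees multiply and $K$-degrees add. Module maps preserve both degrees.

Let $t_i$ be the transposition fixing $i$. Let $M^\pm$ be the permutation representation with basis $m_1^\pm,m_2^\pm,m_3^\pm$, where $m_i^\pm$ has degree $(t_i,\pm e_i)$. Both are $A$-modules. Consider the part of $K$-degree $e_1-e_2$ in their two products.

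* In $M^+\otimes M^-$ it is spanned by $m_1^+\otimes m_2^-$, which has $G$-degree $t_1t_2$.
* In $M^-\otimes M^+$ it is spanned by $m_2^-\otimes m_1^+$, which has $G$-degree $t_2t_1$.

Since $t_1t_2\ne t_2t_1$, the two products are not isomorphic. Thus $A\text{-Mod}$ has no strong braiding at all, and the "if" of (L) fails.
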